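\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ol}{\varphi}
\newcommand{\nul}{\varnothing}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}

\title{Maximum Overlap Number of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sets {\it overlap} if they meet and are incomparable. The {\it overlap
number} $\ol(G)$ is the least size of a ground set from which subsets can be
assigned to the vertices of $G$ so that the overlapping pairs are exactly the
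edges. Cranston et al.\ proved that $\ol(G)\le\floor{n^2/4-n/2-1}$ when $G$ has
$n\ge14$ vertices, and they conjectured the same for $n\ge8$. We obtain these
results:
(1) The conjectured bound holds for $n\ge7$. For $n\ge8$ it is attained only by
$K_{n/2,n/2}$ minus a perfect matching and by the Wagner graph.
(2) The maximum of $\ol$ over $n$-vertex graphs is determined for every $n$. For
$n=2k+1\ge9$ it is $\max\{k^2-k+1,\,k^2-7\}$, with a unique extremal graph when
$n\ge19$.
(3) For $n\ge7$, the graphs with $\ol(G)>\floor{(n-2)^2/4}+1$ are the Wagner
graph and the bipartite graphs with pairwise incomparable neighborhoods and more
than $\floor{(n-2)^2/4}+2$ edges.
(4) Computing the overlap number is NP-hard.
\end{abstract}

\section{Introduction}

Erd\H{o}s, Goodman, and P\'osa~\cite{EGP} asked how many elements are needed to
represent a graph by intersections of finite sets. The minimum, called the
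{\it intersection number} $\theta_1(G)$, is the least number of cliques covering
the edges of $G$. They proved that it is at most $\floor{n^2/4}$ for graphs with
$n$ vertices.

Rosgen~\cite{Ros} raised the analogous question for overlaps. Sets $A$ and $B$
{\it overlap} if $A\cap B$, $A-B$, and $B-A$ are all nonempty. An {\it overlap
representation} of $G$ gives each vertex $v$ a finite set $f(v)$, in such a way
that the edges of $G$ are the pairs receiving overlapping sets. The least
possible value of $\left|\bigcup_v f(v)\right|$ is the {\it overlap number}
$\ol(G)$. Let $M(n)$ be the largest overlap number of an $n$-vertex graph. Rosgen
asked for the value of $M(n)$ and for the complexity of computing $\ol$.

The best previous result on $M(n)$ that we know is due to Cranston, Korula,
LeSaulnier, Milans, Stocker, Vandenbussche, and West~\cite{C+}. They proved
\begin{equation}\label{old}
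M(n)\le\floor{n^2/4-n/2-1}
\end{equation}
for $n\ge14$. For $n=2k$, equality is attained by the {\it crown} $R_k$, which is
$K_{k,k}$ with a perfect matching removed. They conjectured that \eqref{old}
holds for $n\ge8$ and that only their construction attains it. The arXiv version
of \cite{C+} also asserts equality for $n=2k+1$ (Corollary~3.11). However, the
graph given there is $R_k$ with one vertex duplicated, so its overlap number is
$k^2-k-1$ rather than $k^2-2$. Thus $M(n)$ was known only for even $n\ge14$ and
for a few very small $n$.

We determine $M(n)$ for all $n\ge2$ (Theorem~\ref{main}):
\begin{equation}\label{formula}
M(n)=\begin{cases}
2\floor{n/2}+1&\text{if }2\le n\le7,\\
k^2-k-1&\text{if }n=2k\ge8,\\
k^2-k+1&\text{if }n=2k+1\text{ and }9\le n\le17,\\
k^2-7&\text{if }n=2k+1\ge17.
\end{cases}
\end{equation}
Consequently, \eqref{old} holds exactly when $n\ge7$, and it is strict for every
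odd $n\ge9$. For even $n\ge10$ the crown is the only extremal graph. For $n=8$
there is exactly one more, the {\it Wagner graph} $W$, obtained from $C_8$ by
joining opposite vertices. This proves the conjectured bound and corrects the
conjectured list of extremal graphs. We also show that the extremal graph is
unique for odd $n\ge19$.

These statements come from a description of all graphs whose overlap number is
large. Call a graph {\it stiff} if $N(u)\not\subseteq N(v)$ for all distinct
vertices $u$ and $v$. Theorem~\ref{structure} says that for $n\ge7$, every graph
other than $W$ with $\ol(G)>\floor{(n-2)^2/4}+1$ is stiff and bipartite and
satisfies $\ol(G)=|E(G)|-1$. The threshold is about $n/2$ below \eqref{old}, and
it cannot be lowered for any odd $n\ge9$.

Concerning complexity, Rosgen and Stewart~\cite{RS} proved NP-completeness for
extending a partial representation and for representations with limited
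containment. Both \cite{C+} and \cite{RS} leave the unrestricted problem open.
Its NP-completeness follows quickly from the lower bound we use for the extremal
examples (Corollary~\ref{np}).

Section~2 recasts the overlap number in a symmetric form and gives the lower
bounds. Upper bounds for triangle-free graphs and for graphs with triangles
appear in Sections 3 and 4. Section~5 treats graphs with at most seven vertices,
and Section~6 combines the results. No computer search is used.

We write $e(G)=|E(G)|$, and $N(v)$, $N[v]$, $d(v)$, and $\delta(G)$ have their
usual meanings. A {\it clique} is a possibly empty set of pairwise adjacent
vertices. Distinct vertices with the same open neighborhood are {\it twins}. A
graph is {\it reduced} if it has no twins and has minimum degree at least $2$.
Small sets are often written without braces and commas. We allow $f(v)=\nul$,
which does not affect $\ol(G)$ when $G$ has an edge. Let
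\[
q(m)=\floor{m^2/4}.
\]
Note that $q(m)-q(m-1)=\floor{m/2}$ and $q(m+2)=q(m)+m+1$. By Mantel's Theorem, a
triangle-free graph with $m$ vertices has at most $q(m)$ edges, with equality
only for $K_{\floor{m/2},\lceil m/2\rceil}$.

We need the following known facts. Numbered references to \cite{C+} are to its
arXiv version.

\begin{proposition}\label{known}\
\begin{enumerate}
\item[(a)] {\rm\cite[Observation 3.4]{C+}} Deleting an isolated vertex or one of
two twins does not change the overlap number.
\item[(b)] {\rm(Edge Bound \cite[Lemma 3.6]{C+})} If $\delta(G)\ge2$ and
$G\ne K_3$, then $\ol(G)\le e(G)-1$.
\item[(c)] {\rm(Leaf Bound \cite[Lemma 3.14]{C+})} If $d(v)=1$ and $G-v$ has an
edge, then $\ol(G)\le\ol(G-v)+2$.
\item[(d)] {\rm\cite[Theorem 2.5]{C+}} A tree with $n\ge3$ vertices has overlap
number at most $n$.
\item[(e)] {\rm\cite{RS}} If $G$ is the disjoint union of graphs $G_1$ and $G_2$
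without isolated vertices, then $\ol(G)=\ol(G_1)+\ol(G_2)-1$.
\end{enumerate}
\end{proposition}

\section{Crossing Representations and Lower Bounds}

After an unused element is added to the ground set, two sets overlap precisely
when they divide the ground set into four nonempty parts. This relation is
familiar as qualitative independence of sets, or incompatibility of splits. It is
unaffected by complementing a set, an operation already used in the proof of the
Edge Bound in \cite{C+}. We record each element by the set of vertices that
receive it.

\begin{definition}
Let $\cL$ be a nonempty list of subsets of $V(G)$, with repetition allowed. The
{\it traces} of $\cL$ on a set $S$ are the sets $L\cap S$ for $L\in\cL$. Vertices
$u$ and $v$ {\it cross} if all four subsets of $\{u,v\}$ are traces on $\{u,v\}$.
The list is a {\it crossing representation} of $G$ if the crossing pairs are
exactly the edges. It is a {\it clique representation} if, in addition, all its
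members are cliques. Let $\psi(G)$ be the least length of a crossing
representation.
\end{definition}

\begin{lemma}\label{psi}
For every graph $G$, we have $\psi(G)=\ol(G)+1$.
\end{lemma}
\begin{proof}
Given an overlap representation $f$, list the set $\{v\colon a\in f(v)\}$ for each
element $a$, and also list $\nul$. The result is a crossing representation.

Conversely, take a crossing representation and replace each member by its
symmetric difference with one fixed member. This permutes the four possible
traces on each pair, so the crossing pairs do not change. One member is now
empty; discard it. Assigning to each vertex the set of remaining members that
contain it gives an overlap representation.
\end{proof}

Cranston et al.\ \cite[Theorem 3.10]{C+} proved that $\ol(G)\ge e(G)-1$ for
triangle-free graphs with no star-cutset, using a containment lemma of Rosgen.
The symmetric form of that lemma gives a bound that also permits triangles.

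\begin{theorem}\label{lower}
If $G-N[v]$ is connected and has an edge for every vertex $v$, then
$\ol(G)\ge\theta_1(G)-1$. If also $G$ is triangle-free and $\delta(G)\ge2$, then
$\ol(G)=e(G)-1$.
\end{theorem}
\begin{proof}
Let $f$ be an optimal overlap representation, and let $U$ consist of its elements
and one new element. Call $f(v)$ and $U-f(v)$ the {\it sides} of $v$. Two vertices
are adjacent if and only if each side of one meets each side of the other.

Fix $v$. Each vertex of $G-N[v]$ has a side contained in a side of $v$. Suppose
that $x$ and $y$ are adjacent in $G-N[v]$ and have sides contained in the sides
$S$ and $S'$ of $v$, respectively. Then $S$ meets $S'$, so $S=S'$. Since $G-N[v]$
is connected and has an edge, only one side of $v$ contains a side of a vertex of
$G-N[v]$. Let $g(v)$ be the other side of $v$.

If $u$ and $v$ are adjacent, then $g(u)$ meets $g(v)$. Otherwise some side $P$ of
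$u$ is disjoint from some side $Q$ of $v$. Now $Q\subseteq U-P$ and
$P\subseteq U-Q$, so $P=g(u)$ and $Q=g(v)$. Thus $g$ represents $G$ by
intersections, and $\theta_1(G)\le|U|=\ol(G)+1$. The last statement follows from
the Edge Bound, since $\theta_1(G)=e(G)$ when $G$ is triangle-free.
\end{proof}

\begin{example}\label{examples}
Let the crown $R_k$ have vertices $x_1,\dots,x_k,y_1,\dots,y_k$ and edges $x_iy_j$
for $i\ne j$. It is connected when $k\ge3$, and deleting a closed neighborhood
leaves a star. Hence $\ol(R_k)=k^2-k-1$ for $k\ge3$, as in \cite{C+}.

The Wagner graph is triangle-free and has $12$ edges, and deleting a closed
neighborhood leaves $P_4$. Hence $\ol(W)=11$.

For $k\ge4$, form $R_k^+$ from $R_k$ by adding a vertex $v$ adjacent to $x_1$ and
$y_1$. This graph is triangle-free and is not bipartite. Deleting $N[v]$ leaves
$R_{k-1}$. Deleting any other closed neighborhood leaves a star, possibly with
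$v$ attached to it. Hence $\ol(R_k^+)=k^2-k+1=q(2k-1)+1$.
\qed
\end{example}

\begin{corollary}\label{np}
Deciding whether $\ol(G)\le t$, given $G$ and $t$, is NP-complete.
\end{corollary}
\begin{proof}
An optimal representation has polynomial size, so the problem is in NP. Computing
$\theta_1$ is NP-hard \cite{KSW,Orl}. Given a graph $G_0$ with vertices
$v_1,\dots,v_k$, where $k\ge4$, form $G$ by adding a copy of $R_k$ and joining
each $v_i$ to $x_i$ and $y_i$. None of the $k^2+k$ new edges lies in a triangle,
so $\theta_1(G)=\theta_1(G_0)+k^2+k$.

After a closed neighborhood is deleted from $G$, what remains of the crown is a
star or $R_{k-1}$, and every remaining $v_j$ has a neighbor in it. Thus
$\psi(G)\ge\theta_1(G)$ by Theorem~\ref{lower}. On the other hand, an optimal
clique cover of $E(G_0)$ together with the new edges is a clique representation
of $G$. Indeed, every vertex lies on at least two new edges, and every pair of
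vertices is avoided by some edge of the crown. Therefore
$\ol(G)=\theta_1(G_0)+k^2+k-1$.
\end{proof}

\section{Triangle-Free Graphs}

Our aim in this section and the next is to prove $\psi(G)\le q(n-2)+2$ for reduced
graphs, apart from $W$ and stiff bipartite graphs. The first lemma is classical
(see \cite{Erd}); we include the short count because we need both statements.

\begin{lemma}\label{odd}
Let $G$ be an $n$-vertex triangle-free graph that is not bipartite. Then
$e(G)\le q(n-1)+1$. If $G$ has no $5$-cycle, then $e(G)\le q(n-3)+3$.
\end{lemma}
\begin{proof}
A shortest odd cycle has no chord, and every other vertex has at most two
neighbors on it. If its length is $\ell$, then
$e(G)\le\ell+2(n-\ell)+q(n-\ell)=q(n-\ell+4)+\ell-4$. This bound decreases as
$\ell$ runs through the odd numbers from $5$ to $n$.
\end{proof}

When one neighborhood contains another, the edges at the vertex with the smaller
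neighborhood can be represented almost for free.

\begin{lemma}\label{notstiff}
If $G$ is a reduced triangle-free graph with $n\ge7$ vertices that is not stiff,
then $\psi(G)\le q(n-2)+2$.
\end{lemma}
\begin{proof}
Suppose that $N(u)\subseteq N(v)$ with $u\ne v$. List the edges of $G-u$, and add
$u$ to the member $\{v,y\}$ for each $y\in N(u)$. If some vertex $y$ has
$N(y)=\{u,v\}$, then also list $\{y\}$; there is at most one such vertex.

Every member containing $u$ contains $v$, and no other nonadjacent pair lies in a
member. Thus nonadjacent vertices do not cross. Every edge lies in a member, and
every vertex lies in two members that share none of its neighbors. It remains to
find a member avoiding a given edge. If the edge avoids $\{u,v\}$, then use a
member containing $v$ and a neighbor of $v$ outside that edge. If the edge is
$uy$ or $vy$, then use an edge of $G-\{u,v,y\}$. If there were no such edge, then
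each of the other $n-3$ vertices would be adjacent to $u$ or $v$, hence to $v$,
and hence not to $y$. They would all have neighborhood $\{u,v\}$ and be twins.
We conclude that $\psi(G)\le e(G-u)+1$.

If $G$ is not bipartite, then neither is $G-u$, since $u$ could take the color of
$v$. In this case $e(G-u)\le q(n-2)+1$ by Lemma~\ref{odd}. If $G$ has bipartition
$X,Y$ with $u\in X$, then at most one vertex of $X$ is adjacent to all of $Y$.
Hence $e(G-u)\le(|X|-1)(|Y|-1)+1\le q(n-2)+1$.
\end{proof}

For stiff graphs we simply count edges.

\begin{lemma}\label{stiff}
If $G$ is a stiff triangle-free graph with $n\ge7$ vertices that is not bipartite
and is not $W$, then $e(G)\le q(n-2)+2$.
\end{lemma}
\begin{proof}
{\it Case 1: $n\le8$.} Let $v$ have maximum degree, and let $B=V(G)-N[v]$. The
sets $N(x)\cap B$ for $x\in N(v)$ form an antichain. A set of size at most $3$ has
no antichain of four subsets, so $d(v)\le3$.

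Let $n=7$. If $d(v)\le2$, then $e(G)\le7$. Otherwise the antichain consists of the
three singletons or the three pairs in $B$. The pairs would make $B$ independent,
giving $N(b)\subseteq N(v)$ for $b\in B$. With the singletons,
$e(G)\le3+3+2=q(5)+2$.

Let $n=8$. We have $e(G)\le11=q(6)+2$ unless $G$ is $3$-regular. In that event,
Lemma~\ref{odd} provides a $5$-cycle $c_0c_1c_2c_3c_4$. Five edges leave it, so the
other three vertices induce a path. We may assume that the center of the path is
adjacent to $c_0$. Since there are no triangles, its ends are adjacent to
$\{c_1,c_3\}$ and to $\{c_2,c_4\}$. Thus there is only one such graph, and it is
$W$.

\smallskip
{\it Case 2: $n\ge9$, and some edge $uv$ has $d(u)+d(v)\ge n-2$.} Let $X=N(u)-v$ and
$Y=N(v)-u$. Let $Z$ be the set of vertices outside $N(u)\cup N(v)$, so $|Z|\le2$.
Every $x\in X$ has a neighbor in $Z$, since otherwise $N(x)\subseteq N(v)$; the
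same holds for $Y$. If $|Z|\le1$, then no edges join $X$ and $Y$, and the absence
of twins yields $n\le5$. Hence $Z=\{z_1,z_2\}$.

Let $X_i$ and $Y_i$ consist of the vertices in $X$ and $Y$ whose only neighbor in
$Z$ is $z_i$. Let $j$ be the number of vertices in $X\cup Y$ adjacent to both
$z_1$ and $z_2$. Such vertices have no neighbors in $X\cup Y$, so $j\le2$, again
by the absence of twins. Every edge within $X\cup Y$ lies in $H_1=G[X_1\cup Y_2]$
or $H_2=G[X_2\cup Y_1]$. With $p=n-4\ge5$, we have
\[
e(G)=1+2p+r,\qquad\text{where } r=j+e(G[Z])+e(H_1)+e(H_2).
\]
Since $q(p+2)=q(p-2)+2p$, it suffices to show $r\le q(p-2)+1$.

Let $s_i=|V(H_i)|$ and $s=s_1+s_2=p-j$. Two vertices in the same part of $H_i$
have the same neighbors outside $H_i$, so their neighborhoods in $H_i$ are
incomparable. If $s_i\ge3$, then no vertex of a largest part is adjacent to the
whole other part. Therefore $e(H_i)\le q(s_i-1)$, except that $e(H_i)=1$ is
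possible when $s_i=2$. It follows that
\[
e(H_1)+e(H_2)\le
\begin{cases}
q(s-2)&\text{if $s\ge5$ and $s_1,s_2\ge1$,}\\
q(s-1)&\text{if $s\ge3$.}
\end{cases}
\]
For the first line, use $q(s_1-1)+q(s_2-1)\le q(s-2)$ when neither $s_i$ is $2$,
and use $1+q(s-3)\le q(s-2)$ otherwise. For the second, only the pairs $(2,1)$,
$(3,1)$, and $(2,2)$ need a further check, and they give at most $1$, $1$, and
$2$ edges.

If $j=0$, then $s_1,s_2\ge1$. Indeed, if (say) $s_2=0$, then
$X\cup\{v,z_2\}$ and $Y\cup\{u,z_1\}$ form a bipartition of $G$. Thus
$r\le1+q(p-2)$. If $j>0$, then $z_1z_2\notin E(G)$, and
$r\le j+q(p-j-1)\le1+q(p-2)$.

\smallskip
{\it Case 3: $n\ge9$, and $d(x)+d(y)\le n-3$ for every edge $xy$.} By
Lemma~\ref{odd}, we may assume that $G$ has a $5$-cycle $C$, with vertices
$c_0,\dots,c_4$ in order. Let $H=G-V(C)$ and $m=n-5$. For $x\in V(H)$, let
$\mu(x)=2-|N(x)\cap V(C)|\ge0$, and let $\mu=\sum_x\mu(x)$. Now
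$e(G)=5+2m+e(H)-\mu$.

If $\mu=0$, then take $x\in V(H)$, with neighbors $c_1$ and $c_4$, say. A neighbor
of $x$ in $H$ has two nonadjacent neighbors among $c_0,c_2,c_3$, so it is adjacent
to $c_0$. This gives $N(x)\subseteq N(c_0)$, a contradiction. Hence $\mu\ge1$.

Let each $x\in V(H)$ mark $\min\{\mu(x),d_H(x)\}$ of its edges in $H$, and form $H'$
by deleting all marked edges. If $x$ is not isolated in $H'$, then
$d_{H'}(x)\le d_H(x)-\mu(x)=d_G(x)-2$. Thus the ends of each edge of $H'$ have
degree sum at most $m-2$ in $H'$. As in Mantel's argument,
\begin{equation}\label{cs}
\frac{4e(H')^2}{m}\le\sum_xd_{H'}(x)^2
=\sum_{xy\in E(H')}\bigl(d_{H'}(x)+d_{H'}(y)\bigr)\le(m-2)e(H'),
\end{equation}
so $e(H')\le m(m-2)/4$.

We claim that $e(H)-\mu<m(m-2)/4$. This is clear if fewer than $\mu$ edges were
deleted or if $H'$ has no edges. If exactly $\mu$ edges were deleted, then no edge
was marked twice, so some vertex $y$ lost an edge that it did not mark. If $y$ is
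isolated in $H'$, then the first inequality in \eqref{cs} is strict. Otherwise
$d_{H'}(y)<d_G(y)-2$, and the last inequality is strict. This proves the claim.

Hence $4e(G)<20+8m+m(m-2)=(n-2)^2+11$. Since $(n-2)^2\le4q(n-2)+1$, we obtain
$e(G)\le q(n-2)+2$.
\end{proof}

Parity enters through the stiff bipartite graphs. For $k\ge4$, let $D_k$ be the
bipartite graph with parts $X=\{x_1,\dots,x_k\}$ and $Y$, where $|Y|=k+1$ and the
sets $X-N(y)$ for $y\in Y$ are
\[
x_1x_2,\quad x_1x_3,\quad x_1x_4,\quad x_2x_3,\quad x_2x_4,\quad
\{x_5\},\ \dots,\ \{x_k\}.
\]
These sets form an antichain, as do the sets $Y-N(x)$ for $x\in X$. Thus $D_k$ is
stiff. It has $k(k+1)-(k+6)=k^2-6$ edges.

\begin{lemma}\label{bip}
Let $G$ be a stiff bipartite graph with $n\ge7$ vertices. If $n=2k$, then
$e(G)\le k^2-k$, with equality only for $R_k$. If $n=2k+1$, then $e(G)\le k^2-6$,
with equality only for $D_k$. In both cases, $e(G)\le q(n-1)$.
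\end{lemma}
\begin{proof}
Let the parts be $X$ and $Y$, with $a=|X|\le|Y|=b$. The sets $X-N(y)$ for $y\in Y$
form an antichain of $b$ nonempty sets. If $a=b$, then $e(G)\le a^2-a$. Equality
makes the sets distinct singletons, and then $G$ is a crown.

Let $a<b$, and suppose that $s$ of the sets are singletons. The other $b-s$ sets
form an antichain of nonempty subsets of a set of size $a-s$. Since $b-s>a-s$,
this forces $a-s\ge4$ and $b-s\ge5$. Therefore
$e(G)\le ab-s-2(b-s)\le(a-1)b-5$. For $n=2k$, this is less than $k^2-k$. For
$n=2k+1$, it is at most $k^2-6$. Equality requires $a=k$ and $b-s=5$, with the
five sets being pairs in a $4$-set. That is, $G=D_k$.
\end{proof}

\section{Graphs Containing Triangles}

We remove a clique and use one member of the list for each remaining vertex, as
in \cite[Lemma 5.2]{C+}. Two savings are new. The rest of the graph needs only a
clique cover, and the members used for the outside vertices help to represent the
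clique itself.

Let $\theta^*(H)$ be the least size of a nonempty family of cliques covering all
vertices and edges of $H$.

\begin{lemma}\label{cover}
Let $H$ have $m\ge3$ vertices. If $H$ contains a triangle, then
$\theta^*(H)\le q(m-1)$. In all cases $\theta^*(H)\le q(m)$, unless $H=3K_1$.
\end{lemma}
\begin{proof}
Given a triangle $T$, cover the edges of $H-T$ by at most $q(m-3)$ cliques, using
\cite{EGP}. Add $T$ and the cliques $\{x\}\cup(N(x)\cap T)$ for $x\notin T$. The
total is at most $q(m-3)+m-2=q(m-1)$. If $H$ is triangle-free with $i$ isolated
vertices, then $\theta^*(H)\le q(m-i)+i$. This is at most $q(m)$ unless $i=m=3$.
\end{proof}

\begin{definition}
Fix a clique $K$ in $G$ with $|K|\ge3$, and let $H=G-K$. The {\it type} of
$x\in V(H)$ is $\tau(x)=N(x)\cap K$. Let $L_x=\{x\}\cup\tau(x)$. A {\it completion}
is a family $\cI$ of subsets of $K$ such that every two vertices of $K$ cross in
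the list formed by $\cI$, the types, and $\nul$. A {\it standard list} consists of
a completion, the sets $L_x$ for $x\in V(H)$, and an optimal family $\cC$ for
$\theta^*(H)$. When $H$ is triangle-free and has a vertex, $\cC$ consists of the
edges and isolated vertices of $H$.
\end{definition}

\begin{lemma}[\rm Clique Bound]\label{clique}
A standard list is a clique representation of $G$, of length
$\theta^*(H)+|V(H)|+|\cI|$. If $H$ is triangle-free and $x$ is a vertex of empty
type with $d(x)\ge2$, then $L_x$ may be omitted.
\end{lemma}
\begin{proof}
All members are cliques, so nonadjacent vertices do not cross. Pairs in $K$ cross,
since $\cC$ supplies the empty trace on $K$.

Let $xy$ be an edge of $H$. A member of $\cC$ contains both ends, and $L_x$ and
$L_y$ each contain just one. At least three members meet $K$. One of them is
neither $L_x$ nor $L_y$, and it avoids $x$ and $y$.

Let $xa$ be an edge with $x\in V(H)$ and $a\in K$. Now $L_x$ contains both ends,
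and some member of $\cC$ contains $x$ but not $a$. Choose $b\in K-a$. At least two
members contain $a$; one of these is not $L_x$, and it avoids $x$. A member
containing $b$ but not $a$ is not $L_x$, so it avoids both $x$ and $a$.

If $\tau(x)=\nul$, then $L_x$ was used only for the trace $\{x\}$ on edges $xy$.
Under the stated conditions, another edge at $x$ provides that trace.
\end{proof}

\begin{lemma}\label{k4}
If a reduced graph $G$ with $n\ge7$ vertices contains $K_4$, then
$\psi(G)\le q(n-2)+2$.
\end{lemma}
\begin{proof}
Let $K=\{a,b,c,d\}$ be a clique, $H=G-K$, and $m=n-4$. The desired bound is
$q(m)+m+3$. All pairs in $K$ cross in each of the lists
\[
\nul,\ ab,\ ac,\ ad,\ bcd\qquad\text{and}\qquad abcd,\ a,\ b,\ c,\ d.
\]
Thus there is a completion of size at most $4$. There is one of size at most $3$
if some type has size $2$ or $3$, or if two different types have sizes in
$\{1,4\}$.

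{\it Case 1: $H=3K_1$.} The vertices $x_1,x_2,x_3$ of $H$ have distinct types of
size at least $2$. By Hall's Theorem, the types have distinct representatives
$a_1,a_2,a_3$; let $a_4$ be the remaining vertex of $K$. List $K$, $\{a_4\}$, and
the six cliques $\{x_i,a_i\}$ and $L_{x_i}-a_i$. Pairs in $K$ cross, since $K$ and
all its singletons are traces. On an edge $x_it$, the two members containing
$x_i$ give the traces $\{x_i,t\}$ and $\{x_i\}$, and $K$ gives $\{t\}$. One of the
members $\{x_j,a_j\}$ with $j\ne i$ gives $\nul$. Hence $\psi(G)\le8=q(5)+2$.

{\it Case 2: $H\ne3K_1$.} By Lemma~\ref{cover} and the Clique Bound, we are done
unless $\theta^*(H)=q(m)$ and all nonempty types equal a single set of size $1$ or
$4$. Assume this. Now $H$ is triangle-free, and it suffices to save one member
from a standard list.

If $H$ has no isolated vertex, then it is a balanced complete bipartite graph.
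Two vertices in a largest part are not twins in $G$, so one of them has empty
type, and its member may be omitted.

If $H$ has an isolated vertex $x$, then $\tau(x)=K$, and no other vertex is
isolated in $H$. Thus $q(m)\le q(m-1)+1$, which gives $m=3$ and $H=K_2+K_1$. Since
$\delta(G)\ge2$, all three types equal $K$. Deleting the clique $\{x,a,b,c\}$
leaves a triangle, so the Clique Bound for this clique gives
$\psi(G)\le1+3+4=8$.
\end{proof}

For a triangle $T=\{a,b,c\}$, all pairs cross in each of the lists
\begin{equation}\label{lists}
\nul,\ ab,\ ac,\ bc\qquad\text{and}\qquad abc,\ a,\ b,\ c.
\end{equation}
Hence there is always a completion of size at most $3$. Size $2$ suffices if a
pair or two different sets of odd size occur as types. Size $1$ suffices if two
pairs or all three singletons occur.

Call a triangle {\it pendant} if at least two of its vertices have degree $2$.

\begin{lemma}\label{pendant}
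If $G$ is a reduced graph with $n\ge7$ vertices that has triangles, all of them
pendant, then $\psi(G)\le q(n-2)+2$.
\end{lemma}
\begin{proof}
Let $G$ have $t$ triangles. Deleting two vertices of degree $2$ from each leaves a
triangle-free graph $G'$. By the Edge Bound,
$\psi(G)\le e(G)=e(G')+3t\le q(n-2t)+3t$.

If $t=1$, then $G'$ is not a balanced complete bipartite graph, since a part of
size at least $3$ would contain twins of $G$. Thus $e(G)\le q(n-2)+2$. If $t\ge2$,
then $q(n-2)-q(n-2t)=(t-1)(n-t-1)$, which is at least $3t-2$ when $n-t\ge5$. Since
$n\ge2t+1$, only $n=7$ and $t=3$ remain. Here $G$ consists of three triangles with
a common vertex. Assign $2367$ to that vertex, and assign $12,13$ and $1234,1235$
and $123456,123457$ to the other three pairs. This shows $\ol(G)\le7$.
\end{proof}

In the remaining case, a triangle with few types has a large completion but many
comparable types. The two effects balance.

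\begin{lemma}\label{triangle}
If $G$ is a reduced $K_4$-free graph with $n\ge7$ vertices that has a triangle
that is not pendant, then $\psi(G)\le q(n-2)+2$.
\end{lemma}
\begin{proof}
Choose a non-pendant triangle $T=\{a,b,c\}$, with a vertex of degree $2$ if
possible. Let $H=G-T$ and $m=n-3\ge4$. The desired bound is $q(m-1)+m+2$. Every
type has size at most $2$.

The graph $H$ has no isolated vertex. Such a vertex $x$ would have type $ab$, say,
and $\{x,a,b\}$ would be a non-pendant triangle with a vertex of degree $2$. By the
choice of $T$ we would have $d(c)=2$, making $c$ and $x$ twins.

Let $w=3$ if two pairs or all three singletons occur as types, and let $w=2$
otherwise. At least two vertices of $T$ have neighbors in $H$, so by \eqref{lists}
there is a completion $\cI$ of size at most $4-w$. Also, the types can be covered
by $w$ disjoint chains under inclusion. For $w=3$, use $\{\nul,a,ab\}$,
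$\{b,bc\}$, and $\{c,ac\}$. For $w=2$, after renaming vertices, use
$\{\nul,a,ab\}$ and $\{z\}$ for some $z\in\{b,c\}$.

If $H$ contains a triangle, then Lemma~\ref{cover} and the Clique Bound complete
the proof. Assume that $H$ is triangle-free. The standard list then exceeds the
desired length by at most
\[
\varepsilon=e(H)-q(m-1)+2-w,
\]
and we may assume $\varepsilon\ge1$.

We will modify the standard list. A list is a crossing representation of $G$
whenever it has the following properties:
\begin{enumerate}
\item[(i)] every edge lies in a member, and nonadjacent vertices do not cross;
\item[(ii)] all pairs in $T$ cross;
\item[(iii)] every member containing a vertex $x$ of $H$ meets $T$ in a subset of
$\tau(x)$;
\item[(iv)] for $x\in V(H)$ and $u\in N(x)$, some member contains $x$ but not $u$.
\end{enumerate}
To see this, choose $t_x\in T-\tau(x)$ for each $x\in V(H)$. By (iii), members
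containing $t_x$ avoid $x$. For $t\in\tau(x)$, these members provide the traces
$\{t\}$ and $\nul$ on $\{x,t\}$, by (ii). For an edge $xy$ of $H$, a member
containing $t_x$ and $t_y$ provides the empty trace. The other traces come from
(i) and (iv).

Suppose first that $N(x)\subseteq N(x')$ for distinct $x,x'\in V(H)$. Discard the
edges of $H$ at $x$ from the standard list. Add $x$ to the member $\{x',y\}$ for
each $y\in N_H(x)$, and add $x'$ to $L_x$. Every member containing $x$ now contains
$x'$, so (i) holds. The traces on $T$ are unchanged, and (iii) holds because
$\tau(x)\subseteq\tau(x')$. Each vertex of $H$ lies in a member avoiding $T$ and in
a member avoiding its neighbors in $H$, so (iv) holds. The length is at most
$e(H-x)+m+2\le q(m-1)+m+2$. We may therefore assume that
\begin{equation}\label{incomp}
\text{distinct vertices of $H$ have incomparable neighborhoods in $G$.}
\end{equation}

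Now let $xy$ be an edge of $H$ with $\tau(x)\subseteq\tau(y)$ and $d_H(x)\ge2$. Each
of the following operations saves one member.
\begin{enumerate}
\item[(A)] If $d_H(y)\ge2$, replace $\{x,y\}$ and $L_x$ by $\{x,y\}\cup\tau(x)$.
\item[(B)] If some vertex other than $y$ has type $\tau(y)$, replace $\{x,y\}$,
$L_x$, and $L_y$ by $\{x,y\}\cup\tau(x)$ and $\{y\}\cup(\tau(y)-\tau(x))$.
\end{enumerate}
After either operation, the members are cliques covering all edges, and no trace
on $T$ has been lost. Each of $x$ and $y$ lies in two members that have no other
vertex in common. Thus (i)--(iv) hold. For the same reasons, (A) may be applied
simultaneously to the edges of a matching.

{\it Case 1: $H$ is not bipartite.} By Lemma~\ref{odd}, $\varepsilon\ge1$ forces
$w=2$ and $\varepsilon=1$. Some two consecutive vertices on an odd cycle of $H$ have
types in the same chain. Apply (A) to that edge.

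{\it Case 2: $H$ has a bipartition $X,Y$.} Call a vertex of $H$ {\it full} if it is
adjacent to the whole opposite part. If $X$ has $p$ full vertices, then
$e(H)\le|X|(|Y|-1)+p\le q(m-1)+p$. Thus $X$ has at least $\varepsilon+w-2$ full
vertices, and so does $Y$. By \eqref{incomp}, full vertices in the same part have
types in different chains. Hence at least $2(\varepsilon+w-2)-w$ chains contain
both the type of a full vertex in $X$ and the type of a full vertex in $Y$. If
$\varepsilon+w\ge4$, then this number is at least $\varepsilon$, and each part has
at least two vertices. Applying (A) to a matching of size $\varepsilon$ completes
the proof.

There remains $w=2$ and $\varepsilon=1$, where we must save one member. By the last
statement of the Clique Bound, we may assume that no type is empty, so the types
lie in $\{a,ab,z\}$. Each part has at least two vertices, since otherwise the other
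part would have $m-1>w$ full vertices. Choose full vertices $x_0\in X$ and
$y_0\in Y$ and other vertices $x_1\in X$ and $y_1\in Y$. By \eqref{incomp},
$\tau(x_1)\not\subseteq\tau(x_0)$ and $\tau(y_1)\not\subseteq\tau(y_0)$.

If $\tau(x_0)$ and $\tau(y_0)$ are comparable, apply (A) to $x_0y_0$. If
$\tau(x_1)=\tau(y_0)$ or $\tau(y_1)=\tau(x_0)$, apply (B) to $y_0x_1$ or $x_0y_1$,
respectively. Otherwise, by symmetry, $\tau(x_0)=z$ and $\tau(y_0)\in\{a,ab\}$, and
both $x_1$ and $y_1$ have the third type. Since $\tau(y_1)\not\subseteq\tau(y_0)$, we
have $\tau(y_0)=a$ and $\tau(x_1)=\tau(y_1)=ab$. Apply (B) to $y_0x_1$.
\end{proof}

Lemmas \ref{notstiff}, \ref{stiff}, \ref{k4}, \ref{pendant}, and \ref{triangle},
with the Edge Bound, yield the following.

\begin{theorem}\label{reduced}
If $G$ is a reduced graph with $n\ge7$ vertices, then $\psi(G)\le q(n-2)+2$, unless
$G$ is $W$ or is stiff and bipartite.
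\end{theorem}

\section{Graphs with at Most Seven Vertices}

Twins and vertices of small degree will be handled by induction, starting from
$n=7$. For that base case the Leaf Bound is too weak. Starting from a clique
representation, leaves can be added at cost $1$ each; the method is related to the
attachment of caterpillars in \cite[Lemma 2.4]{C+}.

\begin{lemma}\label{trees}
Let $G_0$ have no isolated vertex and have a clique representation of length
$\ell$. If $G$ arises by attaching trees at no more than three vertices of $G_0$,
adding $s$ vertices in all, then $\psi(G)\le\ell+s$.
\end{lemma}
\begin{proof}
Each vertex of $G_0$ lies in at least two members, and any two vertices together
meet at least three members. By Hall's Theorem, we can give the attachment
vertices $u$ distinct members $Q_u$ with $u\in Q_u$. Add the new vertices one at a
time, each as a leaf. When $v$ is added with neighbor $u$ (its {\it parent}), add
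$v$ to $Q_u$, and then create the member $Q_v=Q_u-u$.

Earlier crossings persist. The pair $uv$ crosses: $Q_u$ and $Q_v$ give two traces,
and since $u$ already had a neighbor, other old members give $\{u\}$ and $\nul$.
Every member meets $V(G_0)$ in a clique, so nonadjacent vertices of $G_0$ never
cross.

Finally, fix a new vertex $v$ with parent $u$. Let $S$ be the set of vertices other
than $u$ that were present before $v$. The members containing $v$ are $Q_u$, $Q_v$,
and some members created later. Each later one is copied from a member $Q_p$
containing $v$, where $p\notin S$, and the copying changes nothing on $S$. Thus all
members containing $v$ have the same trace on $S$, and $v$ crosses no vertex of
$S$.
\end{proof}

\begin{lemma}\label{core}
Let $G_0$ have $p$ vertices and $\delta(G_0)\ge2$. If $p\le5$, or if $p=6$ and $G_0$
has no twins, then $G_0$ has a clique representation of length at most $p+1$.
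\end{lemma}
\begin{proof}
If $G_0$ is triangle-free, then its edges form a clique representation. For
$p\le5$, there are at most $q(p)\le p+1$ edges. For $p=6$, there are at most
$q(5)+1=7$. This follows from Lemma~\ref{odd} if $G_0$ is not bipartite. If it is
bipartite, then at most one vertex in a part is adjacent to the whole other part,
which gives the same bound.

Otherwise, let $T$ be a triangle and $H=G_0-T$. By the Clique Bound, it suffices to
have $\theta^*(H)+|\cI|\le4$. By \eqref{lists}, we may assume $\theta^*(H)\ge2$ for
every choice of $T$. If $H=3K_1$, then its three types are distinct and have size
at least $2$. Two of them are pairs, so $|\cI|=1$ suffices.

Now $H\in\{2K_1,K_2+K_1,P_3\}$ and $\theta^*(H)=2$. We are done unless all nonempty
types equal one set of odd size. Vertices of degree at most $1$ in $H$ have
nonempty type. Thus $H\ne P_3$, since its ends would be twins. Hence $H$ has an
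isolated vertex $x$, and all vertices of $H$ have type $T$. Exchanging $x$ with a
vertex of $T$ gives a triangle whose deletion leaves a complete graph,
contradicting our assumption.
\end{proof}

\begin{proposition}\label{small}
If $2\le n\le7$, then $M(n)=2\floor{n/2}+1$.
\end{proposition}
\begin{proof}
By Proposition~\ref{known}(e), the graphs $K_2$, $2K_2$, and $3K_2$ have overlap
numbers $3$, $5$, and $7$. This gives the lower bounds. For the upper bounds, we
may discard isolated vertices and assume that $G$ has an edge.

When $G$ is connected and is not a tree, let $G_0$ be the graph left by repeatedly
deleting leaves, and let $p=|V(G_0)|$. Trees are attached to $G_0$ at no more than
$\min\{p,n-p\}\le3$ vertices. Thus Lemmas \ref{trees} and \ref{core} give
$\ol(G)\le n$ whenever $p\le5$, or $p=6$ and $G_0$ has no twins. With
Proposition~\ref{known}(d), we get $\ol(G)\le n$ for all connected graphs with
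$3\le n\le5$. Proposition~\ref{known}(e) now yields $M(3)\le3$ and $M(5)\le5$.

It remains to show $\ol(G)\le7$ for $n\le7$. We may assume that $G$ has no twins or
isolated vertices. If $n<7$, then successively add vertices adjacent to all others
until there are seven. This creates no twins and does not decrease $\ol$, so we
may assume $n=7$.

If $\delta(G)\ge2$, then $\psi(G)\le8$ by Theorem~\ref{reduced}, using
Lemma~\ref{bip} and the Edge Bound in the stiff bipartite case. If $G$ is
disconnected, then a smallest component has at most three vertices and the rest
has at most five, so $\ol(G)\le3+5-1$. If $G$ is connected and has a leaf, then the
previous paragraph or Proposition~\ref{known}(d) applies, unless $p=6$ and $G_0$
has twins. In that case $\ol(G_0)\le M(5)=5$, and the Leaf Bound gives
$\ol(G)\le7$.
\end{proof}

\section{The Maximum and the Extremal Graphs}

We first describe all graphs above the threshold $q(n-2)+1$.

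\begin{theorem}\label{structure}
Let $G$ be a graph with $n\ge7$ vertices. Then $\ol(G)>\floor{(n-2)^2/4}+1$ if and
only if $G$ is the Wagner graph or $G$ is a stiff bipartite graph with more than
$\floor{(n-2)^2/4}+2$ edges. For all these graphs, $\ol(G)=e(G)-1$.
\end{theorem}
\begin{proof}
{\it Sufficiency and the value of $\ol$:} Example~\ref{examples} covers $W$. Let $G$
be stiff, with bipartition $X,Y$ and $e(G)>q(n-2)+2$. In a stiff graph no vertex
is isolated, and a leaf lies in a component $K_2$. Such a component would give
$e(G)\le q(n-2)+1$, so $\delta(G)\ge2$.

Take a vertex $v$, say in $X$. The graph $G-N[v]$ contains the nonempty set $X-v$,
and by stiffness it has no isolated vertex. Suppose that it is disconnected, and
choose $y_1,y_2\in Y$ in different components. These vertices have no common
neighbor and are not adjacent to $v$, so $d(y_1)+d(y_2)\le|X|-1$. By stiffness,
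every other vertex of $Y$ has degree at most $|X|-1$. Thus
$e(G)\le(|X|-1)(|Y|-1)\le q(n-2)$, a contradiction. Theorem~\ref{lower} now gives
$\ol(G)=e(G)-1>q(n-2)+1$.

{\it Necessity:} We use induction on $n$. For $n=7$, Proposition~\ref{small} shows
that no graph exceeds the threshold. Let $n\ge8$. If $G$ is reduced, then
Theorem~\ref{reduced} and the Edge Bound apply. Otherwise,
Proposition~\ref{known}(a,c) provides a vertex $v$ with $\psi(G)\le\psi(G-v)+2$.

We claim that $\psi(G-v)\le q(n-2)$. By the induction hypothesis, there are three
possibilities. The first is $\psi(G-v)\le q(n-3)+2\le q(n-2)$. The second is
$G-v=W$, where $\psi(W)=12=q(7)$. In the third, $G-v$ is stiff and bipartite with
$\psi(G-v)=e(G-v)$, which is at most $q(n-2)$ by Lemma~\ref{bip}. Hence
$\psi(G)\le q(n-2)+2$, and $G$ does not exceed the threshold.
\end{proof}

\begin{theorem}\label{main}
For every $n\ge2$, the maximum overlap number of an $n$-vertex graph is given by
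\eqref{formula}. For $n=8$, the extremal graphs are $R_4$ and $W$. For $n=2k\ge10$,
the only extremal graph is $R_k$. For $n=2k+1\ge19$, the only extremal graph is
$D_k$.
\end{theorem}
\begin{proof}
Proposition~\ref{small} covers $n\le7$. For $n=2k\ge8$, we have
$\ol(R_k)=k^2-k-1>(k-1)^2+1=q(n-2)+1$. By Theorem~\ref{structure}, an extremal graph
is $W$ or is a stiff bipartite graph with at least $k^2-k$ edges. By
Lemma~\ref{bip}, the latter is $R_k$. Also $\ol(W)=\ol(R_4)=11$.

For $n=2k+1\ge9$, the threshold $q(n-2)+1=k^2-k+1$ is attained by $R_k^+$. A graph
exceeds it if and only if it is stiff and bipartite with more than $k^2-k+2$
edges. By Lemma~\ref{bip}, such a graph exists if and only if $k^2-6>k^2-k+2$, that
is, $k\ge9$. In that range the maximum is $k^2-7$, attained only by $D_k$. For
$k=8$, the two formulas agree.
\end{proof}

\begin{corollary}
Every graph $G$ with $n\ge7$ vertices satisfies $\ol(G)\le\floor{n^2/4-n/2-1}$, and
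this fails for each $n$ with $2\le n\le6$. For $n\ge8$, equality holds if and only
if $G$ is a crown or the Wagner graph.
\end{corollary}
\begin{proof}
The bound equals $k^2-k-1$ when $n=2k$ and $k^2-2$ when $n=2k+1$. Compare these
values with Theorem~\ref{main}.
\end{proof}

We have not listed all extremal graphs for $n\le7$ or for
$n\in\{9,11,13,15,17\}$. For these five odd orders the maximum equals the threshold
of Theorem~\ref{structure}, so a list would require the cases of equality in
Sections 3 and 4. Uniqueness can fail there: for $n=17$, both $R_8^+$ and $D_8$ have
overlap number $57$, the latter by Theorem~\ref{lower} and the connectivity
argument in the proof of Theorem~\ref{structure}.

\end{document}
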